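\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\rX}{\rho_{\mathrm{XOS}}}
\newcommand{\rS}{\rho_{\mathrm{SA}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf First-price auctions are optimal for budget-constrained users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which mechanism allocates a set of items most efficiently to strategic users with private valuations and private budgets. Efficiency is measured by the liquid welfare, budgets bound expected payments, users may have outside options, and guarantees must be stable under small regret. For a single divisible resource and pure equilibria, Caragiannis and Voudouris showed that the best possible liquid price of anarchy is essentially $2$. We settle the question for the two standard classes of combinatorial valuations under incomplete information. The optimal ratio is $2.188\ldots$ for fractionally subadditive (XOS) valuations and $2.351\ldots$ for subadditive valuations, and simultaneous first-price auctions attain both. The lower bounds apply to every mechanism that has equilibria. Unlike Roughgarden's barrier for auctions without budgets, they make no assumption on communication or computation. They hold at approximate Bayes-Nash equilibria, and at exact ones if bidding has an arbitrarily small cost. The subadditive constant arises from the orientability thresholds of random hypergraphs.
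\end{abstract}

\section{Introduction}\label{sec:intro}
Users who compete for bandwidth, computing time or advertising space can rarely pay as much as these resources are worth to them. The usual efficiency benchmark for such users is the \emph{liquid welfare} \cite{DPL14,ST13}, in which the value of each user is capped by her budget. The \emph{liquid price of anarchy} \cite{AFGR17} of a mechanism is the worst ratio between the optimal liquid welfare and the liquid welfare at an equilibrium.

Caragiannis and Voudouris \cite{CV17} set out to find the mechanism for which this ratio is smallest. For one divisible resource and pure Nash equilibria, they proved a lower bound of $2-1/n$ for all $n$-user mechanisms and an upper bound of $2$ for the Kelly mechanism. They asked what happens under more general equilibrium concepts, under incomplete information, and in other auction formats.

With many items, the bound of $2$ persists at pure equilibria of simultaneous auctions \cite{V20}, but such equilibria need not exist. Once users randomize or learn, the tight ratio of simultaneous first-price auctions is $2.188$ for XOS valuations \cite{CB25}. To the best of our knowledge, no lower bound above $2$ was known for all mechanisms in either the XOS or the subadditive setting. It was therefore unclear whether the additional loss is a defect of the first-price rule or a feature of the problem.

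Without budgets, the corresponding question has a well-known answer. Roughgarden \cite{R14} proved that simultaneous first-price auctions are optimal for subadditive users, at approximate equilibria, among all mechanisms with sub-doubly-exponentially many bids. His proof is based on communication complexity and says nothing about richer mechanisms.

\paragraph{Our results and techniques.}
We show that, with budgets, simultaneous first-price auctions are optimal with no restriction on the bids. Let $\rho$ be $\rX\approx2.188$ for XOS valuations and $\rS\approx2.351$ for subadditive ones. In simultaneous first-price auctions, every budget-feasible strategy profile satisfies
\[
\OPT\le\rho\,(\LW+\Reg),
\]
where $\Reg$ is the total regret of the users (Theorem~\ref{thm:upper}). Our main result (Theorem~\ref{thm:lower}) implies that no mechanism with equilibria satisfies $\OPT\le\rho'\,\LW+C\cdot\Reg$ in markets of all sizes, for any constants $\rho'<\rho$ and $C$. In particular, this holds for mechanisms that ask for complete valuations and budgets and optimize exactly. Table~\ref{tab} summarizes the bounds.

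\begin{table}[t]
\centering
\begin{tabular}{lccl}
\toprule
Valuations & All mechanisms & First-price & Comment\\
\midrule
XOS & $\ge2.188\ldots$ & $\le2.188\ldots$ & Upper bound essentially due to \cite{CB25}\\
Subadditive & $\ge2.351\ldots$ & $\le2.351\ldots$ & The deviation of \cite{FFGL13} gives $3$\\
\bottomrule
\end{tabular}
\caption{Bounds on the robust liquid price of anarchy (Theorems~\ref{thm:lower} and~\ref{thm:upper}).}
\label{tab}
\end{table}

The lower bound uses three features of the model. It concerns approximate equilibria, as in \cite{R14}. Budgets constrain expected payments, as in \cite{CB25}. Valuations may be positive at the empty bundle, as in \cite{CV17}; this models value that a user can obtain outside the mechanism. Section~\ref{sec:ext} describes conditions under which each of these can be dropped.

The proof starts from a crowded market, in which the users want overlapping random bundles and almost nobody gains anything over her outside option. In this market we plant a group of users whose bundles fit together perfectly. They would gain a lot by coordinating, but each of them alone looks like any other user, so that ignoring the opportunity costs her almost nothing. We then give every remaining user a budget equal to her payment. This reduces the problem to a welfare bound for the crowded market, in which the mechanism no longer appears.

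For XOS valuations this welfare bound is easy. For subadditive valuations it is the main difficulty, and we obtain the valuations from a linear program. A solution of its dual is a hypergraph whose nodes are outcomes of the market, and every item orients a random part of this hypergraph. An interpolation argument shows that the hypergraph can be no denser than a random one at its orientability threshold. The same threshold function governs the cost of a deviation in the first-price auction that uses two or three samples of the prices. This is why the bounds match.

\paragraph{Other related work.}
Liquid welfare guarantees for the Kelly mechanism beyond pure equilibria appear in \cite{CV16,CST16}. The constant $2.188$ was found by Deng et al.~\cite{DMMZZ24} for first-price auctions with a mixture of value and utility maximizers. Colini-Baldeschi et al.~\cite{CB25} extended it to budgets, XOS valuations and coarse correlated equilibria, and Kroll, Sch\"afer and Tsikiridis \cite{KST26} recover it within a linear programming framework for auctions with budgets. We include a short proof of this upper bound because our model is Bayesian. For subadditive valuations with budgets we are not aware of an earlier upper bound below $3$.

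We borrow several ideas. Fixing budgets at the equilibrium payments while adding constants to the valuations comes from \cite{CV17}. Random partitions are a standard source of hard instances \cite{DNS10}. Covering a bundle by the outcomes of two runs, through a graph orientation, is the idea behind Feige's rounding \cite{F09}. Our deviation extends the one of Feldman et al.~\cite{FFGL13} by a further sample and by Myerson's ironing \cite{M81}. The orientability thresholds of uniformly random hypergraphs were determined in \cite{DGM10,FP12,FM12}. Our interpolation is in the spirit of \cite{GT02,BM19}, and we use the known principle that maximum matchings can be approximated locally \cite{NO08}.

\paragraph{Roadmap.}
Section~\ref{sec:def} describes the model. Section~\ref{sec:lower} proves the lower bound, apart from the existence of worst-case subadditive valuations, which is the subject of Section~\ref{sec:structure}. Section~\ref{sec:fp} analyzes first-price auctions. Section~\ref{sec:ext} discusses variants and open problems.

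\section{Definitions and notation}\label{sec:def}
There are $n$ users and $m$ items. An \emph{allocation} is a tuple of $n$ disjoint bundles. A \emph{mechanism} gives each user an arbitrary set of \emph{signals}, and maps each signal vector to a lottery over allocations and non-negative payments. We require only that every user has a \emph{null} signal with which she pays nothing.

A \emph{valuation} is a monotone function $v:2^{[m]}\to\mathbb R_{\ge0}$, possibly with $v(\emptyset)>0$. It is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XOS} if it is the maximum of finitely many \emph{clauses} $T\mapsto w_0+\sum_{j\in T}w_j$ with non-negative coefficients. Both classes are closed under the addition of a non-negative constant.

In a \emph{game}, each user $i$ independently draws a private \emph{type} $t_i$ from a finite set. A type specifies a valuation and a budget $c(t_i)\in[0,\infty]$. In a \emph{strategy profile}, the signal of each user is a function of her type and of a common random seed that is independent of the types. The profile is \emph{independent} if the users rely on independent parts of the seed. Let $V(t)$ and $P(t)$ be the expected value and payment of a user conditioned on her type being $t$, which we assume to be finite. Her utility is $U(t)=V(t)-P(t)$. The profile is \emph{feasible} if $P(t)\le c(t)$ for all types.

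A \emph{deviation} of type $t$ is a random signal, independent of the seed and of the other types, whose expected payment is at most $c(t)$. The \emph{regret} $r(t)\ge0$ is the supremum of the utility that $t$ can gain by a deviation, or zero if she cannot gain. Let $\Reg=\sum_i\E[r(t_i)]$. A feasible profile with $\Reg=0$ is a (Bayesian) coarse correlated equilibrium, and it is a \emph{Bayes-Nash equilibrium} if it is also independent.

The liquid welfare of a profile and the optimal liquid welfare are
\[
\LW=\sum_i\E\big[\min\{V(t_i),c(t_i)\}\big],\qquad
\OPT=\max_A\sum_i\E\Big[\min\big\{\E[v_i(A_i)\mid t_i],\,c(t_i)\big\}\Big],
\]
where $A$ ranges over random allocations that may depend on all types. Our lower bounds also hold for the smaller benchmark in which realized values are capped. The \emph{robust liquid price of anarchy} of a family of mechanisms, one for each $n$ and $m$, is the limit as $\eps\to0$ of the supremum of $\OPT/\LW$ over all games and all feasible profiles with $\Reg\le\eps\,\OPT$.

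A mechanism without equilibria satisfies every guarantee vacuously. We call a mechanism \emph{well-posed} if it has a Bayes-Nash equilibrium in every game in which all budgets are infinite. By Nash's theorem, this includes every mechanism with finite signal sets, however large.

\subsection{The first-price mechanism and the two constants}
In the \emph{first-price mechanism}, each user submits a non-negative bid on every item. Each item goes to a highest bidder, who pays her bid. Ties are broken arbitrarily.

Both constants are related to the function
\[
\psi(z)=z+(1-z)\ln(1-z)=\sup_{h\ge0}\big(1-e^{-h}-(1-z)h\big),\qquad 0\le z\le1,
\]
where $\psi(1)=1$. Note that $\psi(z)/z^2=\frac12+\frac z6+\frac{z^2}{12}+\cdots$. Let $\mu\approx1.8414$ be the positive solution of $\mu=2-e^{-\mu}$, and let
\[
\gamma=\max_{0\le z\le1}\frac{1-\psi(z)/z^2}{2-z}\approx0.2598.
\]
The ratio equals $1/4$ and is increasing at $z=0$, and it vanishes at $z=1$. Hence the maximum is attained at some $z_*\in(0,1)$; numerically, $z_*\approx0.37$. We have $0<\gamma\le1/2$ and, by definition,
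\begin{equation}\label{eq:gamma}
(1-2\gamma)z^2+\gamma z^3\le\psi(z)\qquad\text{for all }z\in[0,1].
\end{equation}
Our constants are
\[
\rX=\frac{\mu}{\mu-1}\approx2.188,\qquad\rS=\frac{2-\gamma}{1-\gamma}\approx2.351.
\]
Throughout, $\rho$ denotes the constant of the valuation class under consideration.

\section{A lower bound for all mechanisms}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Consider XOS or subadditive valuations. For every $\eps>0$ there are $n$ and $m$ with the following property. Every well-posed mechanism for $n$ users and $m$ items has a game with values in $[0,2]$ and a feasible independent profile such that every type has regret at most $\eps$,
\[
\Reg\le\eps\,\OPT,\qquad\text{and}\qquad\LW\le(1/\rho+\eps)\,\OPT.
\]
Hence, every family of well-posed mechanisms has robust liquid price of anarchy at least $\rho$.
\end{theorem}

We use a market with three integer parameters $B$, $d$ and $Q$. There are $n=Bd$ users $(\beta,r)\in[B]\times[d]$, arranged in $B$ \emph{blocks} of size $d$. A \emph{label} is a triple $\tau=(\beta,q,r)\in[B]\times[Q]\times[d]$. It is \emph{owned} by user $(\beta,r)$ and belongs to the \emph{group} $(\beta,q)$. The items are all vectors $j\in[d]^{[B]\times[Q]}$, and the \emph{target} of a label is
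\[
S_{(\beta,q,r)}=\{j:\ j_{\beta,q}=r\}.
\]
Thus the $d$ targets of a group partition the items, while targets from distinct groups are independent events of probability $1/d$ for a uniformly random item.

Let every user $i$ draw one of her $Q$ labels, $\omega_i$, uniformly and independently. We call $\omega$ \emph{clean} if its labels belong to distinct groups. It fails to be clean with probability at most $n^2/Q$.

Let $a\in[0,1]$. A collection of valuations $v_\tau$, one for each label, is \emph{$(a,R)$-hard} if $a\le v_\tau(T)\le1$ for all $\tau$ and $T$, $v_\tau(S_\tau)=1$ for all $\tau$, and
\begin{equation}\label{eq:hard}
\E_\omega\Big[\max_A\sum_i\big(v_{\omega_i}(A_i)-a\big)\Big]\le Rd,
\end{equation}
where $A$ ranges over allocations. One can think of $a$ as an outside option. Condition \eqref{eq:hard} bounds the total gain over the outside options, even for an omniscient allocator. The next lemma contains all the game-theoretic reasoning that we need.

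\begin{lemma}\label{lem:reduction}
Suppose that $(a,R)$-hard valuations exist in a class that is closed under the addition of non-negative constants, and that $\eta=\sqrt{R/B}$ lies in $(0,1)$. Then every well-posed mechanism for this market has a game with valuations in the class and values in $[0,2]$, and a feasible independent profile in which every regret is at most $\eta$, $\Reg\le\eta\,\OPT$, and
\[
\frac{\LW}{\OPT}\le\frac{(1-\eta)a+R}{1-\eta+R}+\eta .
\]
\end{lemma}

\begin{proof}
In the \emph{base game}, user $i$ has valuation $v_{\omega_i}$ and an infinite budget. Fix a Bayes-Nash equilibrium of this game. Let $U(\tau)$ and $P(\tau)$ be the utility and payment of label $\tau$, and let $U_i$ and $P_i$ be their averages over the labels of user $i$. Because of the null signal, $U(\tau)\ge a$, and so $P(\tau)\le1$. By \eqref{eq:hard},
\[
\sum_i(U_i-a+P_i)\le Rd .
\]
All terms are non-negative, and some block $\beta$ contributes at most $Rd/B=\eta^2d$ to this sum. Averaging over the groups of this block, we find $q$ such that the labels $\tau_r=(\beta,q,r)$ satisfy
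\[
\sum_{r=1}^d\Delta_r\le\eta^2d,\qquad\text{where }\Delta_r=U(\tau_r)-a+P_{(\beta,r)}\ge0 .
\]
The set $J=\{r:\Delta_r\le\eta\}$ has at least $(1-\eta)d$ elements. We now define a second game, together with a profile.
\begin{itemize}
\item For $r\in J$, user $(\beta,r)$ is \emph{planted}. She has a single type, with valuation $v_{\tau_r}$ and an infinite budget. She draws a fresh uniform label of her own and plays its equilibrium strategy.
\item Every other user draws a label $\tau$ as before and plays its equilibrium strategy. Her valuation is now $v_\tau+P(\tau)$ and her budget is $P(\tau)$.
\end{itemize}
Every user faces the same distribution of opposing signals as in the base game. For a user who is not planted, all utilities have been shifted by a constant, and her strategy is affordable. So she has no regret. Moreover, her value is at least her budget for every bundle. Hence, these users contribute the same amount $\Pi\le\sum_iP_i\le Rd$ to the liquid welfare of every allocation rule.

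A planted user $(\beta,r)$ pays $P_{(\beta,r)}$ in expectation, so her utility is at least $a-P_{(\beta,r)}$. No strategy gives her more than $U(\tau_r)$. Therefore, her regret is at most $\Delta_r\le\eta$, and her expected value is at most $U(\tau_r)+P_{(\beta,r)}\le a+\eta$. The targets of the planted users are disjoint, so
\[
\OPT\ge|J|+\Pi,\qquad\LW\le(a+\eta)|J|+\Pi,\qquad\Reg\le\eta|J| .
\]
The lemma follows, since $(a|J|+\Pi)/(|J|+\Pi)$ is non-decreasing in $\Pi/|J|$, which is at most $R/(1-\eta)$.
\end{proof}

It remains to find hard valuations for which $(1+R)/(a+R)$ is close to $\rho$.

\begin{lemma}\label{lem:xos}
Let $a=e^{-\mu}$ and $R=\psi(1-a)$. Then $(1+R)/(a+R)=\rX$, and for all $B$ and $\delta>0$ there are $d$ and $Q$ for which $(a,R+\delta)$-hard XOS valuations exist.
\end{lemma}

\begin{proof}
Since $a=2-\mu$, we have $R=1-a-\mu a=\mu^2-\mu-1$. So $1+R=\mu(\mu-1)$ and $a+R=(\mu-1)^2$.

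Let $v_\tau(T)=\max\{a,\,|T\cap S_\tau|/|S_\tau|\}$. Consider a clean $\omega$ and an allocation in which exactly $k$ users have value above $a$. Their targets cover a fraction $1-(1-1/d)^k\le1-e^{-k/(d-1)}$ of the items. With $h=k/(d-1)$, the total gain is therefore at most
\[
d\big(1-e^{-h}\big)-ah(d-1)\le d\,\psi(1-a+a/d).
\]
This is at most $(R+\delta/2)d$ for large $d$. The vectors $\omega$ that are not clean contribute at most $n^3/Q$ to \eqref{eq:hard}, which is at most $\delta d/2$ for large $Q$.
\end{proof}

\begin{lemma}\label{lem:sa}
Let $a=\frac{1-z_*}{3-2z_*}$ and $R=\frac{\psi(z_*)}{z_*^2(3-2z_*)}$. Then $(1+R)/(a+R)=\rS$, and for all $B$ and $\delta>0$ there are $d$ and $Q$ for which $(a,R+\delta)$-hard subadditive valuations exist.
\end{lemma}

We prove Lemma~\ref{lem:sa} in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:reduction} to the valuations of Lemma~\ref{lem:xos} or Lemma~\ref{lem:sa}. As $B\to\infty$ and $\delta\to0$, the parameter $\eta$ tends to $0$ and the bound on $\LW/\OPT$ tends to $(a+R)/(1+R)=1/\rho$.
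\end{proof}

\section{The structure of worst-case subadditive valuations}\label{sec:structure}
We first prove two lemmas about hypergraphs. Let $N$ be a finite set of \emph{nodes}, and let each label $\tau$ have a family $E_\tau$ of non-empty subsets of $N$, called \emph{edges}. Edges of different labels count as different even if they are equal as sets. Sums over $e$ range over the edges of all labels.

A vector $X=(X_\tau)$ of non-negative integers defines the hypergraph with $X_\tau$ copies of each edge of $E_\tau$. For any hypergraph, let $\nu$ be the largest number of edges that can be assigned to distinct nodes, each edge to one of its own nodes. The \emph{deficiency} $\df(X)$ is the number of edges minus $\nu$. In the \emph{Poisson model}, the $X_\tau$ are independent Poisson variables with mean $1/d$.

\begin{lemma}\label{lem:interp}
In the Poisson model, for every $z\in(0,1)$,
\[
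\E[\df(X)]\ge\frac1d\sum_ez^{|e|}-\psi(z)\,|N| .
\]
\end{lemma}

\begin{proof}
As a function of the set of edges, $\nu$ is the rank function of a transversal matroid, so it is monotone and submodular. Call a node $u$ \emph{tight} if adding the singleton edge $\{u\}$ does not increase $\nu$. By submodularity, a tight node remains tight when edges are added. Adding an edge whose nodes are all tight does not increase $\nu$: otherwise, we could replace the edge by the singleton of the node assigned to it.

For $s\in[0,1]$ and $h\in\mathbb R_{\ge0}^N$, take $X_\tau$ to be Poisson with mean $s/d$, and add a Poisson number of singletons $\{u\}$, with mean $h_u$, at every node $u$. All these variables are independent. Let $\bar\nu(s,h)$ be the expectation of $\nu$. The derivative with respect to a Poisson mean is the expected effect of one more copy. Using submodularity for the second formula, we get
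\[
\frac{\partial\bar\nu}{\partial h_u}=\Pr[u\text{ is not tight}],\qquad
0\le\frac{\partial\bar\nu}{\partial s}\le\frac1d\sum_e\big(1-\Pr[\text{all nodes of }e\text{ are tight}]\big).
\]
Now define
\[
\Phi(s)=\max_{h\ge0}\Big(\bar\nu(s,h)-(1-z)\sum_uh_u\Big).
\]
The maximum is attained because $\bar\nu\le|N|$. At a maximizer we have $\partial\bar\nu/\partial h_u\le1-z$, so every node is tight with probability at least $z$. Tightness is an increasing event in independent variables, and such events are positively correlated by the Harris inequality \cite{H60}. Hence, all nodes of $e$ are tight with probability at least $z^{|e|}$.

The function $\Phi$ is Lipschitz. Wherever it is differentiable in $(0,1)$, its derivative equals $\partial\bar\nu/\partial s$ at a maximizer $h$, because the function obtained by fixing this $h$ touches $\Phi$ from below. Therefore
\[
\bar\nu(1,0)\le\Phi(1)\le\Phi(0)+\frac1d\sum_e\big(1-z^{|e|}\big).
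\]
Finally, $\bar\nu(0,h)=\sum_u(1-e^{-h_u})$ gives $\Phi(0)=\psi(z)|N|$, and the expected number of edges in the Poisson model is $\frac1d\sum_e1$.
\end{proof}

An item $j$ defines the vector $X^j$ with $X^j_\tau=1$ if $j\in S_\tau$ and $X^j_\tau=0$ otherwise. In the \emph{item model}, $X=X^j$ for a uniformly random $j$. This selects exactly one label from each group, so the Harris inequality does not apply to it. The next lemma passes from this model to the Poisson model. Let $\Lambda(u)$ be the set of labels that have an edge containing $u$.

\begin{lemma}\label{lem:poisson}
For all $B$, $K$ and $\delta>0$ there is $d_0$ such that the following holds for all $d\ge d_0$ and all $Q$. Suppose that
\begin{enumerate}
\item[(i)] every edge has at most $K$ nodes, and edges of the same label are disjoint;
\item[(ii)] every $\Lambda(u)$ has at most $Bd$ labels, no two of them in the same group;
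\item[(iii)] $\df(X^j)=0$ for every item $j$.
\end{enumerate}
Then $\E[\df(X)]\le\delta|N|$ in the Poisson model.
\end{lemma}

\begin{proof}
We bound the deficiency by a local process, and then show that this process hardly distinguishes the two models. By (i) and (ii), the degree $\deg(u)$ of a node is binomial in the item model and Poisson in the Poisson model, with mean at most $B$. In both cases, $1+\E[\deg(u)^2]\le(1+B)^2$.

\emph{The process.} Every node has a queue, initially of length $y_u=0$. In each of $L$ rounds, every edge chooses its node with the shortest queue, breaking ties by a fixed order of $N$. If $\ell_u$ edges choose $u$, then $y_u$ is replaced by $\max\{y_u+\ell_u-1,0\}$. Let $Y_u$ be the final length, so that $Y_u\le L\deg(u)$.

Node $u$ is chosen at most $L+Y_u$ times in total. Averaging over the rounds assigns every edge fractionally to its nodes, with load at most $1+Y_u/L$ on $u$. Discarding the excess loads leaves a fractional matching between edges and nodes. Since the bipartite matching polytope is integral,
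\begin{equation}\label{eq:queue}
\df(X)\le\frac1L\sum_uY_u .
\end{equation}

In the item model, (iii) provides an assignment of all edges to distinct nodes. Comparing the choices of a round with this assignment gives $\sum_uy_u\ell_u\le\sum_uy_u$. So $\sum_uy_u^2$ increases in each round by at most $\sum_u(\ell_u-1)^2\le\sum_u(1+\deg(u)^2)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:drift}
\frac1L\sum_u\E_{\rm item}[Y_u]\le\frac{1+B}{\sqrt L}\,|N| .
\end{equation}

\emph{The comparison.} Fix $u$ and $\xi>0$. The value $Y_u$ is determined by a breadth-first search from $u$ that visits the nodes within distance $L-1$ in the hypergraph of $X$. When it visits a node $u'$, the search \emph{queries} $X_\tau$ for each label in $\Lambda(u')$ that it has not queried before.

In the Poisson model, visiting $b$ further nodes reveals a total multiplicity of at most $bB$ in conditional expectation. If $b$ nodes have been visited and the total multiplicity revealed is $k$, then by (i) the next layer has at most $Kbk$ nodes. By Markov's inequality and induction on the layers, there is $b_0=b_0(B,K,L,\xi)$ such that the search visits at most $b_0$ nodes with probability at least $1-\xi$.

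Let $d\ge2b_0$. Couple the searches in the two models query by query, until they disagree, finish, or have visited $b_0$ nodes. There are at most $b_0Bd$ queries, and by (ii) at most $b_0$ of them concern any one group. We distinguish two kinds of queries.
\begin{itemize}
\item All $k<b_0$ earlier queries in the same group returned $0$. The item model then returns $1$ with probability $1/(d-k)$. Its total variation distance from the Poisson answer is at most $\frac1{d-k}-\frac1d+\frac1{d^2}\le3b_0/d^2$. These queries cause a disagreement with total probability at most $3b_0^2B/d$.
\item An earlier query in the same group returned $1$. The item model then returns $0$, and the Poisson model disagrees with probability at most $1/d$. The expected number of positive answers is at most $b_0B$, and each leads to at most $b_0$ queries of this kind. These contribute at most $b_0^2B/d$.
\end{itemize}
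So the two values of $Y_u$ coincide except with probability $\xi+4b_0^2B/d$. Using $Y_u\le L\deg(u)$ and the Cauchy-Schwarz inequality,
\[
\frac1L\E_{\rm Poisson}[Y_u]\le\frac1L\E_{\rm item}[Y_u]+(1+B)\sqrt{\xi+4b_0^2B/d}.
\]
Together with \eqref{eq:queue} and \eqref{eq:drift}, this proves the lemma if we choose $L$ large, then $\xi$ small, and then $d_0$ large.
\end{proof}

We can now construct the valuations.

\begin{proof}[Proof of Lemma~\ref{lem:sa}]
Write $z=z_*$ and $G=\psi(z)/z^2$. By the definition of $\gamma$, we have $1-\gamma=(1-z+G)/(2-z)$. Hence
\[
\frac{1+R}{a+R}=\frac{3-2z+G}{1-z+G}=1+\frac1{1-\gamma}=\rS .
\]
Let $\alpha=1/(z^2(3-2z))$, so that $R=\alpha\psi(z)$. The convex function $k\mapsto\alpha z^k$ agrees with the linear function $1-ak$ at $k=2$ and $k=3$. Therefore
\begin{equation}\label{eq:secant}
1-ak\le\alpha z^k\qquad\text{for every integer }k\ge1 .
\end{equation}

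\emph{The linear program.} Let $K=\lceil1/a\rceil$. A \emph{cover} of $\tau$ is a set $C$ of at most $K$ bundles whose union contains $S_\tau$. We use a variable $w_\tau(T)\ge0$ for each label and bundle, and a variable $Z_\omega$ for each clean $\omega$:
\begin{align*}
\text{minimize}\quad&\sum_{\omega\text{ clean}}\Pr[\omega]\,Z_\omega\\
\text{subject to}\quad&Z_\omega\ge\sum_iw_{\omega_i}(A_i)&&\text{for every clean $\omega$ and allocation $A$,}\\
&\sum_{T\in C}w_\tau(T)\ge1-a|C|&&\text{for every label $\tau$ and cover $C$ of $\tau$.}
\end{align*}
Given an optimal solution, define
\[
v_\tau(T)=\min\Big\{1,\ \min_C\sum_{T'\in C}\big(a+w_\tau(T')\big)\Big\},
\]
where $C$ ranges over the non-empty sets of bundles, of any size, whose union contains $T$. This valuation is monotone and subadditive, and it takes values in $[a,1]$. The cover constraints and $aK\ge1$ give $v_\tau(S_\tau)=1$. Also, $v_\tau(T)-a\le w_\tau(T)$. So the left-hand side of \eqref{eq:hard} is at most the value of the program plus $n^3/Q$. It suffices to show that this value is at most $(R+\delta/2)d$ when $d$ is large, for every $Q$.

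\emph{The dual hypergraph.} The dual has variables $x_{\omega,A}\ge0$ and $f_{\tau,C}\ge0$. It maximizes $\sum_{\tau,C}f_{\tau,C}(1-a|C|)$ subject to $\sum_Ax_{\omega,A}=\Pr[\omega]$ for every clean $\omega$, and
\begin{equation}\label{eq:dual}
\sum_{C\ni T}f_{\tau,C}\le\sum_{(\omega,A):\ \omega_i=\tau,\ A_i=T}x_{\omega,A}
\end{equation}
for every bundle $T$ and label $\tau$, where $i$ is the owner of $\tau$. The feasible region is a rational polytope, so there is a rational optimal solution. Let $D$ be a common denominator of its entries.

Let $N$ consist of $Dx_{\omega,A}$ copies of each pair $(\omega,A)$. Then $|N|\le D$. For each label $\tau$, with owner $i$, and each cover $C$ of $\tau$, put $Df_{\tau,C}$ edges into $E_\tau$. Such an edge contains, for each $T\in C$, one node with $\omega_i=\tau$ and $A_i=T$. By \eqref{eq:dual}, the edges of $E_\tau$ can be chosen to be disjoint. So condition (i) of Lemma~\ref{lem:poisson} holds. Condition (ii) holds because the labels in $\Lambda(u)$ all occur in the clean vector $\omega$ of node $u$.

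To verify (iii), fix an item $j$. If $j\in S_\tau$, then every edge of $E_\tau$ contains a node at which the owner of $\tau$ receives $j$, because the edge comes from a cover. Assign the edge to such a node. At any node, at most one user receives $j$, and she has only one label there. Two edges assigned to the same node would thus have the same label, but such edges are disjoint. Hence $\df(X^j)=0$.

Apply Lemma~\ref{lem:poisson} with $\delta/(2\alpha)$ in place of $\delta$, and combine it with Lemma~\ref{lem:interp}. For large $d$ we obtain $\sum_ez^{|e|}\le(\psi(z)+\delta/(2\alpha))\,d\,|N|$. By \eqref{eq:secant}, the value of the program is
\[
\frac1D\sum_e(1-a|e|)\le\frac\alpha D\sum_ez^{|e|}\le(R+\delta/2)\,d,
\]
which completes the proof.
\end{proof}

\section{The first-price mechanism}\label{sec:fp}
We now prove the matching upper bounds. We start with a single user who faces a random vector $\pi$ of non-negative \emph{thresholds}, which may be correlated. She may bid $b_j$ on item $j$ or skip it. If she bids and $b_j\ge\pi_j$, she wins the item and pays $b_j$. Let $\lambda=1/\rho$.

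\begin{lemma}\label{lem:deviation}
Let $v$ be XOS or subadditive, let $S$ be a bundle, and let $\pi$ take finitely many values. There is a random bid vector on $S$, independent of $\pi$, whose expected payment is at most $v(S)$ and whose expected utility is at least
\[
\lambda\,v(S)-(1-\lambda)\sum_{j\in S}\E[\pi_j].
\]
Every bid on an item $j$ lies in the support of $\pi_j$.
\end{lemma}

\begin{proof}
It suffices to prove the bound on the utility. Indeed, if this bound is not positive, the user can skip all items. If it is positive, her expected payment is below her expected value, which is at most $v(S)$. Let $F_j$ be the distribution function of $\pi_j$.

\emph{XOS valuations.} This is the argument of \cite{ST13}. Take a clause $w$ that attains $v(S)$. On each $j\in S$, make the bid $b$ in the support of $\pi_j$ that maximizes $(w_j-b)F_j(b)$, or skip $j$ if this maximum is negative. Let $u_j\ge0$ be the resulting amount. Then $F_j(b)\le u_j/(w_j-b)$ for all $0\le b<w_j$, so
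\[
\E[\pi_j]\ge\int_0^{(1-e^{-\mu})w_j}\Big(1-\frac{u_j}{w_j-b}\Big)\ud b=(\mu-1)w_j-\mu u_j .
\]
That is, $u_j\ge\lambda w_j-(1-\lambda)\E[\pi_j]$. The expected utility is at least $w_0+\sum_{j\in S}u_j$, as required.

\emph{Subadditive valuations.} Fix $j\in S$, and omit it from the notation for $F$. Let $\hat c:[0,1]\to\mathbb R$ be the lower convex envelope of the origin and the points $(F(b),bF(b))$, for $b$ in the support of $\pi_j$. Let its vertices have abscissae $0=x_0<x_1<\dots<x_L=1$, with $x_\ell=F(b_\ell)$ for $\ell\ge1$. Let $\varphi_\ell\ge0$ be its slope on $(x_{\ell-1},x_\ell)$; the slopes increase with $\ell$.

The \emph{rank} of $\pi_j$ is the least $\ell$ with $\pi_j\le b_\ell$, and its \emph{virtual price} $\varphi$ is the corresponding slope $\varphi_\ell$. The bid $b_\ell$ wins exactly when the rank is at most $\ell$, and its expected payment is
\begin{equation}\label{eq:virtual}
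b_\ell x_\ell=\hat c(x_\ell)=\E\big[\varphi\cdot\mathbf 1\{\text{rank}\le\ell\}\big].
\end{equation}
Put $z_j(s)=\Pr[\varphi>s]$. Then $\hat c(x)=\int_0^\infty\max\{x-1+z_j(s),0\}\ud s$. If $b$ is the $x$-quantile of $\pi_j$, then $F(b)\ge x$, and convexity gives $\hat c(x)/x\le\hat c(F(b))/F(b)\le b$. Integrating over $x$, we obtain
\begin{equation}\label{eq:price}
\E[\pi_j]\ge\int_0^1\frac{\hat c(x)}x\ud x=\int_0^\infty\psi(z_j(s))\ud s .
\end{equation}

For $k\in\{2,3\}$, imagine $k$ copies of the user, facing independent samples $\pi^1,\dots,\pi^k$ of the whole threshold vector. Call a copy the \emph{leader} on item $j$ if her threshold has the smallest rank, with ties broken by index. Each copy looks only at the samples of the other copies. On item $j$, she bids $b_\ell$ for the largest $\ell$ such that rank $\ell$ would make her the leader, and she skips $j$ if there is no such $\ell$.

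The bids of each copy are independent of her own sample, and she wins exactly the items on which she is the leader. So the bundles won by the copies partition $S$, and their values add up to at least $v(S)$. By \eqref{eq:virtual}, the total expected payment on item $j$ is the expected minimum of $k$ independent virtual prices, which is $\int_0^\infty z_j(s)^k\ud s$. The user can imitate a uniformly random copy by drawing the other $k-1$ samples herself. This gives her expected utility at least
\[
\frac1k\Big(v(S)-\sum_{j\in S}\int_0^\infty z_j(s)^k\ud s\Big).
\]
She chooses $k=2$ with probability $\frac{2(1-2\gamma)}{2-\gamma}$ and $k=3$ with the remaining probability $\frac{3\gamma}{2-\gamma}$. By \eqref{eq:gamma} and \eqref{eq:price}, her expected utility is at least
\[
\frac{1-\gamma}{2-\gamma}\,v(S)-\frac1{2-\gamma}\sum_{j\in S}\E[\pi_j],
\]
which is the claimed bound.
\end{proof}

\begin{theorem}\label{thm:upper}
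With XOS or subadditive valuations, every feasible profile of the first-price mechanism satisfies $\OPT\le\rho\,(\LW+\Reg)$. Hence, its robust liquid price of anarchy is at most $\rho$.
\end{theorem}

\begin{proof}
Let $A$ be an optimal random allocation, and let $R_j$ be the expected revenue from item $j$ in the given profile. Fix a user $i$ and a type $t$, with valuation $v$ and budget $c$. Put
\[
v^*=\E[v(A_i)\mid t_i=t],\qquad o(t)=\min\{v^*,c\},\qquad x_j(t)=\Pr[j\in A_i\mid t_i=t].
\]
We claim that
\begin{equation}\label{eq:type}
\min\{V(t),c\}+r(t)\ge\lambda\,o(t)+(1-\lambda)\Big(P(t)-\sum_jx_j(t)R_j\Big).
\end{equation}
If $V(t)\ge c$, this holds because $o(t)$ and $P(t)$ are at most $c$. Otherwise, the left-hand side is $U(t)+r(t)+P(t)$, and it suffices to show that
\begin{equation}\label{eq:dev}
U(t)+r(t)\ge\lambda\,o(t)-(1-\lambda)\sum_jx_j(t)R_j .
\end{equation}

Let $p_j$ be the highest bid of the other users on $j$. The distribution of $p$ does not depend on $t$, and $\E[p_j]\le R_j$. Choose $\delta>0$ such that no $p_j$ has an atom at a positive multiple of $\delta$, and let $H$ be a large multiple of $\delta$. Define the thresholds $\pi_j=\min\{H,\ \delta\lfloor p_j/\delta\rfloor+\delta\}$, so that $\E[\pi_j]\le R_j+\delta$. Almost surely, a bid in $\{\delta,2\delta,\dots,H\}$ wins in the auction only if it reaches $\pi_j$. The converse holds whenever $p_j<H$. Skipping an item is implemented by a zero bid, which costs nothing.

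With probability $o(t)/v^*$ (or $0$, if $v^*=0$), the user draws a bundle $S$ from the distribution of $A_i$ given $t$ and bids as in Lemma~\ref{lem:deviation}. Otherwise, she bids zero everywhere. Her expected payment is at most $o(t)\le c$, so this is a deviation. Its expected utility is at least the right-hand side of \eqref{eq:dev} minus $m\delta+v([m])\Pr[\max_jp_j\ge H]$. Letting $\delta\to0$ and $H\to\infty$ proves \eqref{eq:dev}.

Finally, take expectations in \eqref{eq:type} and sum over the users. The payments add up to $\sum_jR_j$, and $\sum_i\E[x_j(t_i)]\le1$ for every item. Hence $\LW+\Reg\ge\lambda\,\OPT$.
\end{proof}

The guarantee does not rely on a lack of equilibria. Restrict the bids to $\{0,\delta,\dots,H\}$ and break ties by a fixed order of the users. This mechanism is well-posed. The same proof applies, with $\pi_j$ the least positive winning bid, or $H$ if there is none. For values in $[0,2]$, the expected revenue is at most $2n+\Reg$, and Markov's inequality gives
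\[
\LW+\Reg\ge\OPT/\rho-m\delta-2n(2n+\Reg)/H .
\]
So Theorem~\ref{thm:lower} is tight within the class of mechanisms and games that it covers.

\section{Open problems and possible extensions}\label{sec:ext}
Theorem~\ref{thm:lower} leaves room for mechanisms that do better at exact equilibria, by relying on incentives that vanish as the market grows. Such an improvement cannot survive any friction. Suppose that sending a non-null signal costs $\kappa>0$. This cost is subtracted from the utility, but it is not part of the payment or of the liquid welfare.

\begin{theorem}\label{thm:cost}
Consider XOS or subadditive valuations. For all $\kappa,\eps>0$ there are $n$ and $m$ such that every mechanism with finite signal sets has a game with an exact Bayes-Nash equilibrium satisfying $\LW\le(1/\rho+\eps)\,\OPT$.
\end{theorem}

\begin{proof}
We adapt the proof of Lemma~\ref{lem:reduction}. Take $(a,R)$-hard valuations and an equilibrium of the base game with cost $\kappa$. Let $e(\tau)$ be the probability that label $\tau$ sends a non-null signal, and let $e_i$ be its average for user $i$. Then $U(\tau)\ge a$ and $\sum_i(U_i-a+P_i+\kappa e_i)\le Rd$. By averaging, there is a group of labels $\tau_r=(\beta,q,r)$ with
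\[
\sum_{r=1}^d\big(U(\tau_r)-a+\kappa e(\tau_r)+\kappa e_{(\beta,r)}\big)\le2Rd/B .
\]
Let $\eta=\sqrt{2R/(B\min\{\kappa,1\})}$, and take $B$ so large that $\eta<1$. For all $r$ in a set $J$ of size at least $(1-\eta)d$, each of $U(\tau_r)-a$, $e(\tau_r)$ and $e_{(\beta,r)}$ is at most $\eta$. In particular, the null signal is a best response for $\tau_r$.

For $r\in J$, give user $i=(\beta,r)$ the following types. With probability $1-e_i$ she is planted: she has valuation $v_{\tau_r}$ and an infinite budget, and she sends the null signal. Otherwise, she draws a label $\tau$ conditioned on sending a non-null signal, and plays its strategy under this conditioning. She then has budget $P(\tau)/e(\tau)$, and this amount is added to $v_\tau$. All other users are treated like the unplanted users of Lemma~\ref{lem:reduction}.

The distribution of signals is unchanged and every type plays a best response. The unplanted types contribute the same amount $\Pi\le Rd$ to $\LW$ and to $\OPT$. The expected number $d'$ of planted users is at least $(1-\eta)^2d$, and each has expected value $U(\tau_r)\le a+\eta$. Thus $\OPT\ge d'+\Pi$ and $\LW\le(a+\eta)d'+\Pi$. We conclude by Lemmas~\ref{lem:xos} and~\ref{lem:sa}, as before.
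\end{proof}

The other two modeling assumptions can be dropped for natural classes of mechanisms. First, suppose that signal sets are finite and that the payment of a user depends only on her own signal, as in discretized Kelly and all-pay auctions. In Lemma~\ref{lem:reduction}, we can split each unplanted type according to the signal that she sends, and use the payment of this signal as her budget and as the added constant. The lower bound then holds for budgets that constrain every realized payment.

Second, suppose that the market also contains one extra item for each user, which she can collect for free regardless of what happens to the other items. Then the valuations can be normalized. In the XOS case, move the constant term of every clause to her extra item. In the subadditive case, let the empty bundle have value zero, and value every other bundle as before, ignoring the extra items. We do not know the optimal ratios over \emph{all} mechanisms when valuations must be normalized, or when budgets constrain realized payments.

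Lemma~\ref{lem:reduction} also applies to other classes. The additive valuations $|T\cap S_\tau|/|S_\tau|$ are $(0,1)$-hard, which recovers the constant $2$ of \cite{CV17}. The single-minded valuations $\mathbf 1\{S_\tau\subseteq T\}$ are $(0,2/d)$-hard for large $Q$, since targets from distinct groups intersect. Hence, with complementarities, no family of well-posed mechanisms has a bounded robust liquid price of anarchy. For submodular valuations, our results place the optimal ratio between $2$ and $\rX$, and determining it is the most natural open problem. Finally, our markets have a very large number of items, and it would be interesting to know how quickly the optimal ratios approach their limits.

\end{document}
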